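# Exact confidence balls under convex constraints and the limits of adaptation in shape restricted regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the mean of a Gaussian vector lies in a known polyhedron, and let $\hat D$ be the dimension of the face selected by the Least Squares estimator. We prove that the usual chi-square ball with $\hat D+1$ degrees of freedom, centered at this estimator, has at least its nominal coverage for every polyhedron, every mean and every sample size. None of these radii can be decreased. With a suitable definition of $\hat D$, the result holds for every closed convex set. Moreover, $\hat D$ is stochastically dominated by the intrinsic volume distribution of the tangent cone at the true mean, so the ball adapts to the statistical dimension of that cone.

We then ask when honest confidence sets can shrink at the minimax rate on a $d$-dimensional lattice. In isotonic regression this is possible in every dimension. In convex regression, for maxima of $k$ affine functions, it is possible if and only if $d\le4$. For $d\ge3$ and $k$ up to a power of $n$, the optimal squared diameter has exact order $\sigma^2k^{\lceil d/2\rceil/2}(\log n)^{d/2}/n$.

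## 1. Introduction

We observe
$$
y=\mu+\xi,\qquad \xi\sim\mathcal N(0,\sigma^2I_n),
$$
where $\sigma>0$ is known and $\mu$ belongs to a known closed convex set $K\subset\mathbb R^n$. We write $|\cdot|$ for the Euclidean norm or the cardinality of a set, $\|\cdot\|_n^2=|\cdot|^2/n$, and $\Pi_K$ for the projection onto $K$. The Least Squares estimator is $\hat\mu=\Pi_K(y)$. The $(1-\alpha)$-quantile of the chi-square distribution with $k$ degrees of freedom is $\chi^2_{k,1-\alpha}$.

If $K$ is a subspace, then $|\hat\mu-\mu|^2/\sigma^2$ has a chi-square distribution. If $K$ is a polyhedron, the data first select a face, and $\hat\mu$ is the projection onto its affine span. Bellec [4] showed that in univariate isotonic, convex and unimodal regression the number of pieces of $\hat\mu$, inflated by logarithmic factors, gives an honest and adaptive confidence ball. He left open the control of the radius for monotone matrices, multivariate isotonic regression and trend filtering. We study two questions behind that work.

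- For a general constraint, what radius is needed as a function of the dimension $\hat D$ of the selected face, and how large is $\hat D$?
- With several covariates, when can an honest confidence set shrink as fast as the best estimator converges?

The first question has an exact answer. For every $K$, every $\mu\in K$ and every $\alpha\in(0,1)$,
$$
\mathbb P_\mu\left(|\hat\mu-\mu|^2\le\sigma^2\chi^2_{\hat D+1,\,1-\alpha}\right)\ge1-\alpha .\tag{1.1}
$$
Selecting the face from the data thus costs one degree of freedom, however many faces there are. The additional degree of freedom is necessary unless $\hat D=n$. We also prove that $\hat D$ is stochastically smaller than a variable whose mean is the statistical dimension of the tangent cone at $\mu$. Every bound on that statistical dimension therefore bounds the radius, which settles the problem left open in [4].

The answer to the second question depends on the shape. Adaptation is possible for monotone functions in every dimension. For convex functions it is possible exactly when $d\le4$. The reason is that a maximum of $k$ affine functions has $O(k)$ parameters but can have of order $k^{\lceil d/2\rceil}$ vertices, and honesty costs the square root of the number of vertices.

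The closest precursors of (1.1) are the following. Meyer and Woodroofe [20] proved the inequality in expectation, $\mathbb E|\hat\mu-\mu|^2\le\sigma^2\mathbb E\hat D$. Bellec and Zhang [6] computed the variance in Stein's formula, which compares the loss with the degrees of freedom through second moments. For a cone with $\mu$ at its apex, the loss is conditionally chi-square given the face, a fact used for testing by Susko [22] among others. Al Mohamad et al. [1] and Cox and Shi [10] calibrated the *residual* $|y-\hat\mu|^2$ by a chi-square quantile with data-dependent degrees of freedom, arguing conditionally on the face. Such an argument cannot give (1.1). Conditionally on a face far from $\mu$ the loss is large with probability one, so errors on different faces have to compensate each other. We obtain this compensation from a Stein identity that links consecutive dimensions.

Honest confidence bands under shape restrictions were constructed by Dümbgen [12] and, with several covariates, by Datta, Mukherjee and Sen [11]. Kur et al. [17] showed that the convex Least Squares estimator becomes suboptimal in dimension five, because of metric entropy. Our threshold has a combinatorial origin and applies to all procedures.

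Section 2 fixes the definitions and Section 3 proves the Stein identity. Section 4 contains (1.1) and the bound on $\hat D$. Sections 5 and 6 treat multivariate isotonic and convex regression. Two geometric lemmas and a lower bound are proved in the appendices.

## 2. Honest and adaptive confidence sets

Let $(E_k)$ be a family of subsets of $K$, called models. The minimax risk on $E_k$ is
$$
R^*(E_k)=\inf_{\tilde\mu}\sup_{\mu\in E_k}\mathbb E_\mu\|\tilde\mu-\mu\|_n^2 .
$$
Diameters are measured in the norm $\|\cdot\|_n$. We use the notion of adaptation in expectation from [4].

**Definition 2.1.** A random set $\hat C$ is *honest* if $\mathbb P_\mu(\mu\in\hat C)\ge1-\alpha$ for all $\mu\in K$. An honest set is *adaptive* if, for all $k$,
$$
\sup_{\mu\in E_k}\mathbb E_\mu\operatorname{diam}(\hat C)^2\le C\,R^*(E_k)\log(en/\alpha)^c,
$$
where $C$ and $c$ do not depend on $n,k,\alpha,\sigma$.

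We will use the standard fact that
$$
R^*(E_k)\ge\sigma^2r/n\quad\text{if }E_k\text{ contains arbitrarily large balls of }r\text{-dimensional affine subspaces.}\tag{2.1}
$$

## 3. Preliminaries

### 3.1. The dimension of the fit

The map $\Pi_K$ is 1-Lipschitz and is the gradient of the convex function $(|y|^2-\operatorname{dist}(y,K)^2)/2$. At almost every $y$, its Jacobian $J$ is therefore symmetric with eigenvalues $j_1,\dots,j_n\in[0,1]$.

**Definition 3.1.** Given $y$, let $\hat D$ be a sum of independent Bernoulli variables with parameters $j_1,\dots,j_n$.

If $K$ is a polyhedron, then almost surely $J$ is the orthogonal projector onto the directions of the face that contains $\hat\mu$ in its relative interior. In that case $\hat D$ is the dimension of this face, and no randomization is involved. In general, with $\pi_k=\mathbb P(\hat D=k\mid y)$,
$$
\Delta_s:=\det(I-J+sJ)=\sum_{k=0}^n\pi_ks^k,\qquad \mathbb E[\hat D\mid y]=\operatorname{tr}J .
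$$

### 3.2. Statistical dimension and intrinsic volumes

The tangent cone $T_\mu$ is the closure of $\bigcup_{s>0}s(K-\mu)$. For a closed convex cone $T$ and $g\sim\mathcal N(0,I_n)$, the statistical dimension is $\delta(T)=\mathbb E|\Pi_Tg|^2$, see [2]. Let $V_T$ be the variable on $\{0,\dots,n\}$ whose law is given by the intrinsic volumes of $T$. By [18, Propositions 4.3 and 4.6],
$$
\mathbb EV_T=\delta(T),\qquad \mathbb E\,t^{V_T}=\mathbb E\exp\left(\tfrac12(1-t^{-2})|\Pi_Tg|^2\right)\quad(t>0).\tag{3.1}
$$
By [18, Corollary 4.10], in the form stated in [4, Section 3.2],
$$
\mathbb P\left(V_T>\delta(T)+2\sqrt{t\delta(T)}+6t\right)\le e^{-t}\quad(t>0).\tag{3.2}
$$

### 3.3. A Stein identity for each dimension

In the rest of this section and in the proofs of Section 4, we replace $K$ by $(K-\mu)/\sigma$. Thus $0\in K$ and $y$ has the standard Gaussian density $\gamma$. Set
$$
F=\Pi_K(y),\qquad v=y-F,\qquad L=|F|^2,\qquad W=F^Tv .
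$$
Then $L$ is the loss, and $W\ge0$ because $0\in K$. Since $\Pi_K(y+tv)=F$ for $t\ge-1$, we have $Jv=0$ almost everywhere. Consequently
$$
\nabla L=2JF,\qquad \nabla W=(I-J)F,\qquad \pi_nW=0 .\tag{3.3}
$$
The last equality holds because $J$ is singular when $v\ne0$.

**Lemma 3.2.** *There are nonnegative functions $a_k,b_k$ of $y$, for $0\le k\le n$, with*
$$
a_k+b_k=\pi_kL,\qquad a_0=b_n=0,
$$
*that have the following property. Let $\varphi:\mathbb R^n\to\mathbb R$ be bounded and locally Lipschitz, with $\nabla\varphi=\varphi^L\nabla L+\varphi^W\nabla W$ almost everywhere for bounded functions $\varphi^L,\varphi^W$. Then for $1\le k\le n$,*
$$
\mathbb E\left[k\pi_k\varphi-a_k(\varphi-2\varphi^L)-b_{k-1}(\varphi-\varphi^W)-\pi_{k-1}W\varphi\right]=0 .\tag{3.4}
$$

For a polyhedron, on the event $\hat D=k$, the quantities $a_k$ and $b_k$ are the squared norms of the components of $\hat\mu-\mu$ parallel and orthogonal to the selected face.

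*Proof.* Write the cofactor matrix of $I-J+sJ$ as $\sum_{k=0}^{n-1}C_ks^k$, and set $C_{-1}=C_n=0$. In an orthonormal eigenbasis of $J$, the matrix $C_k$ is diagonal. Its $i$-th entry is the probability that the Bernoulli variables other than the $i$-th sum to $k$. Conditioning on the $i$-th variable gives
$$
JC_{k-1}+(I-J)C_k=\pi_kI,\qquad \operatorname{tr}(JC_{k-1})=k\pi_k .
$$
The matrices $JC_{k-1}$ and $(I-J)C_k$ are positive semidefinite and commute with $J$. Since $Jv=0$, the first identity also gives $C_kv=\pi_kv$. Define
$$
a_k=F^TJC_{k-1}F,\qquad b_k=F^T(I-J)C_kF .
$$
These are nonnegative and add up to $\pi_kL$.

Piola's identity says that the rows of the cofactor matrix of a Jacobian are divergence free [13, Section 8.1.4]. By mollification, it holds for Lipschitz maps in the sense of distributions. We apply it to $y\mapsto v+sF$ and compare coefficients of $s$. This shows that the rows of $C_{k-1}$ are divergence free.

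Test the $i$-th row against $\varphi F_i\gamma$ and sum over $i$. This is legitimate after a cutoff, since $C_{k-1}$ is bounded and the test function and its gradient are integrable. We obtain
$$
\mathbb E\left[\varphi\operatorname{tr}(C_{k-1}J)+F^TC_{k-1}\nabla\varphi-\varphi F^TC_{k-1}y\right]=0 .
$$
By (3.3), $F^TC_{k-1}\nabla\varphi=2a_k\varphi^L+b_{k-1}\varphi^W$. Since $y=F+v$, we also have $F^TC_{k-1}y=a_k+b_{k-1}+\pi_{k-1}W$. Substitution gives (3.4). ∎

## 4. An exact confidence ball for every convex set

For $0\le k\le n$, let $r_k^*=\chi^2_{\min(k+1,n),\,1-\alpha}$. Define
$$
\hat r=\frac{\sigma^2}{n}\,r^*_{\hat D},\qquad \hat C=\{\theta\in\mathbb R^n:\|\theta-\hat\mu\|_n^2\le\hat r\}.
$$

**Theorem 4.1.** *Let $\alpha\in(0,1)$.*

*(i) For every closed convex set $K\subset\mathbb R^n$ and every $\mu\in K$, we have $\mathbb P_\mu(\mu\in\hat C)\ge1-\alpha$.*

*(ii) Let $r_0\le\dots\le r_n$. If the ball centered at $\hat\mu$ with squared radius $\sigma^2r_{\hat D}/n$ is honest for every polytope $K\subset\mathbb R^n$, then $r_k\ge r_k^*$ for all $k$.*

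The ball $\hat C$ has no tuning parameter, and its radius never exceeds that of the classical chi-square ball. For the proof we build one test function for each dimension. When $W=0$, it is the solution of the chi-square Stein equation for the indicator of the upper tail.

*Proof of (i).* For $\lambda>0$ and $k\ge1$, define the following functions of $(L,W)$:
$$
M_\lambda=\exp\left(\tfrac12(1-\lambda^2)L+(1-\lambda)W\right),\qquad
u_k=\int_0^1\lambda^{k-1}M_\lambda\,d\lambda,\qquad
w_k=\int_1^\infty\lambda^{k-1}M_\lambda\,d\lambda .
$$
Note that $L=0$ implies $W=0$, and then $w_k=+\infty$. Differentiating under the integral,
$$
u_k-2\partial_Lu_k=u_{k+2},\qquad u_k-\partial_Wu_k=u_{k+1},\tag{4.1}
$$
and the same holds for $w_k$ when $L>0$. Integrating the derivative of $\lambda^kM_\lambda$ gives
$$
ku_k-Lu_{k+2}-Wu_{k+1}=1\quad(k\ge1),\qquad
kw_k-Lw_{k+2}-Ww_{k+1}=-1\quad(k\ge0,\ L>0),\tag{4.2}
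$$
where $kw_k$ is read as zero for $k=0$.

Consider the events $A_k=\{(1-\alpha)w_k\le\alpha u_k\}$. Since $u_{k+1}\le u_k$ and $w_{k+1}\ge w_k$, we have $A_{k+1}\subset A_k$. The ratio $w_k/(u_k+w_k)$ is nonincreasing in $W$. At $W=0$ it equals the probability that a $\chi^2_k$ variable exceeds $L$, by the substitution $x=\lambda^2L$. Hence
$$
\{L>\chi^2_{k,1-\alpha}\}\subset A_k .\tag{4.3}
$$

Our test functions are
$$
\varphi_k=\min\{\alpha u_k,\ (1-\alpha)w_k\}.
$$
We check that Lemma 3.2 applies to them. As $L+W\to0$, $w_k$ tends to infinity. For $\lambda\ge1$ we have $M_\lambda\le e^{-(\lambda-1)(L+W)}$, and $u_k\ge1/k$. It follows that $L+W$ is bounded away from zero on $A_k$ and bounded above off $A_k$. Thus $\varphi_k$ is bounded and locally Lipschitz in $y$, and the partial derivatives of the active branch are bounded. Two locally Lipschitz functions have the same gradient almost everywhere on the set where they agree. We may therefore take for $\varphi_k^L,\varphi_k^W$ the partial derivatives of $(1-\alpha)w_k$ on $A_k$, and those of $\alpha u_k$ off $A_k$.

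Sum (3.4) over $k=1,\dots,n$ with $\varphi=\varphi_k$, and regroup the terms. This gives $\sum_{k=0}^n\mathbb EG_k=0$, where
$$
G_k=k\pi_k\varphi_k-a_k(\varphi_k-2\varphi_k^L)-b_k(\varphi_{k+1}-\varphi_{k+1}^W)-\pi_kW\varphi_{k+1}.
$$
The first two terms are absent for $k=0$, and the last two vanish for $k=n$. We claim that
$$
G_k\le\pi_k\left(\alpha-\mathbf 1_{A_{\min(k+1,n)}}\right).\tag{4.4}
$$

Let $k<n$. On $A_{k+1}$, which is contained in $A_k$ if $k\ge1$, only the functions $w$ appear. By (4.1), (4.2) and $a_k+b_k=\pi_kL$,
$$
G_k=(1-\alpha)\pi_k\left(kw_k-Lw_{k+2}-Ww_{k+1}\right)=-(1-\alpha)\pi_k .
$$

Off $A_{k+1}$, we have $\varphi_{k+1}=\alpha u_{k+1}$ and $\varphi_{k+1}-\varphi_{k+1}^W=\alpha u_{k+2}$. In particular $G_0\le0$. For $k\ge1$, the quantity $\varphi_k-2\varphi_k^L$ equals either $\alpha u_{k+2}$ or $(1-\alpha)w_{k+2}$. In both cases it is at least $\alpha u_{k+2}$, because we are also off $A_{k+2}$. Using $\varphi_k\le\alpha u_k$ and $a_k\ge0$,
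$$
G_k\le\alpha\pi_k\left(ku_k-Lu_{k+2}-Wu_{k+1}\right)=\alpha\pi_k .
$$

Finally let $k=n$. Then $a_n=\pi_nL$ and $\pi_nW=0$, so (4.1) and (4.2) give $G_n=\pi_n(\alpha-\mathbf 1_{A_n})$. This proves (4.4).

Summing (4.4) over $k$ and taking expectations yields $\sum_k\mathbb E[\pi_k\mathbf 1_{A_{\min(k+1,n)}}]\le\alpha$. By (4.3), the left hand side is at least $\mathbb P(L>r^*_{\hat D})$. ∎

*Proof of (ii).* Suppose that $r_k<r_k^*$ for some $k<n$. Choose $0<\rho_1<\rho_2$ with $r_k<\rho_1^2$ and $\rho_2^2<r_k^*$. In the span of the first $k+1$ coordinates, take a polytope $K$ that contains the centered ball of radius $\rho_1$ and lies in the centered ball of radius $\rho_2$.

With probability larger than $\alpha$, the first $k+1$ coordinates of $y$ have norm larger than $\rho_2$. On this event, $\hat\mu$ lies on the relative boundary of $K$. Hence $\hat D\le k$ and $L\ge\rho_1^2>r_{\hat D}$, which contradicts honesty. The case $k=n$ follows from $r_n\ge r_{n-1}\ge r^*_{n-1}=r_n^*$. ∎

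We now bound the size of $\hat C$. Write $\delta_\mu=\delta(T_\mu)$.

**Theorem 4.2.** *Let $K$ be a closed convex set and let $\mu\in K$. Then*
$$
\mathbb P_\mu(\hat D\ge k)\le\mathbb P(V_{T_\mu}\ge k)\qquad\text{for all }k.\tag{4.5}
$$
*Furthermore,*
$$
\mathbb E_\mu\hat D\le\inf_{\nu\in K}\left(\delta_\nu+\sqrt{\delta_\nu}\,|\mu-\nu|/\sigma\right).\tag{4.6}
$$

Equality holds in (4.5) when $K$ is a cone and $\mu=0$. For the nondecreasing cone, a comparison of this kind is obtained in [4] from the structure of isotonic regression. Our proof shows that $\hat D$ increases stochastically when $K$ is dilated around $\mu$. The change of variables that we use is the one behind Steiner formulas, as in [18].

*Proof.* A subscript on $\mathbb P$ or $\mathbb E$ now indicates the set onto which $y$ is projected. For $s>0$, let $y'=sF+v$. The vector $v$ is normal to $sK$ at $sF$, so $\Pi_{sK}(y')=sF$. The map $y\mapsto y'$ is a bi-Lipschitz bijection of $\mathbb R^n$, whose inverse is the same construction with $sK$ and $1/s$.

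Its Jacobian determinant is $\Delta_s$, and $\gamma(y')=\gamma(y)M_s$. By the chain rule, the Jacobian of $\Pi_{sK}$ at $y'$ is $J'=sJ(I-J+sJ)^{-1}$. Hence $\det(I-J'+tJ')=\Delta_{st}/\Delta_s$, and changing variables gives
$$
\mathbb E_{sK}\,t^{\hat D}=\mathbb E_K[\Delta_{st}M_s]\qquad(s,t>0).\tag{4.7}
$$

Fix $k\ge1$. Comparing coefficients of $t$,
$$
H(s):=\mathbb P_{sK}(\hat D\ge k)=\sum_{l\ge k}\mathbb E_K[\pi_ls^lM_s].
$$
Since $W\ge0$, we have $|y'|\ge\min(s,1)|y|$, so we may differentiate under the expectation. Using (3.4) with $\varphi=1$,
$$
\begin{aligned}
H'(1)&=\sum_{l\ge k}\mathbb E_K[\pi_l(l-L-W)]\\
&=\sum_{l\ge k}\mathbb E_K\left[(b_{l-1}+\pi_{l-1}W)-(b_l+\pi_lW)\right]
=\mathbb E_K[b_{k-1}+\pi_{k-1}W]\ge0 .
\end{aligned}
$$
The same computation applies to $sK$ in place of $K$, so $H$ is nondecreasing.

It remains to find the limit of $H$. Fix $t\in(0,1)$, and apply (4.7) to the set $tsK$ with dilation factor $1/t$. Since $\Delta_1=1$, this gives $\mathbb E_{sK}t^{\hat D}=\mathbb E_{tsK}M_{1/t}$.

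As $s\to\infty$, the sets $tsK$ increase to a dense subset of $T=T_\mu$. Hence $\Pi_{tsK}(y)\to\Pi_T(y)$ for every $y$, and $W$ tends to $\Pi_T(y)^T(y-\Pi_T(y))=0$. Since $M_{1/t}\le1$, dominated convergence and (3.1) show that $\mathbb E_{sK}t^{\hat D}\to\mathbb E\,t^{V_T}$. Therefore $H(1)\le H(\infty)=\mathbb P(V_T\ge k)$, which is (4.5).

For (4.6), let $\nu\in K$ and $Z=|\Pi_{T_\nu}(y)|$. Since $F-\nu\in T_\nu$, we have $y^T(F-\nu)\le Z|F-\nu|$. Also,
$$
|F-\nu|^2\le(y-\nu)^T(F-\nu)\le(Z+|\nu|)\,|F-\nu| .
$$
By Stein's formula, $\mathbb E\hat D=\mathbb E[y^T(F-\nu)]\le\mathbb E[Z(Z+|\nu|)]$. We conclude with $\mathbb EZ^2=\delta_\nu$. ∎

**Corollary 4.3.** *For every closed convex set $K$ and every $\mu\in K$,*
$$
\mathbb E_\mu\hat r\le\frac{\sigma^2}{n}\left(\sqrt{\delta_\mu+1}+\sqrt{2\log(1/\alpha)}\right)^2 .
$$
*For every $t>0$, with probability at least $1-e^{-t}$,*
$$
\hat r\le\frac{\sigma^2}{n}\left(\sqrt{\delta_\mu+1}+\sqrt{6t}+\sqrt{2\log(1/\alpha)}\right)^2 .
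$$

*Proof.* Gaussian concentration gives $\chi^2_{k,1-\alpha}\le(\sqrt k+\sqrt{2\log(1/\alpha)})^2$. Combine this with (4.5), using Jensen's inequality for the first claim and (3.2) for the second. ∎

The leading term $\sigma^2\delta_\mu/n$ is the standard bound on the risk of $\hat\mu$, with constant one. Known bounds on $\delta_\mu$ give the following examples.

| Constraint $K$ | $\hat D$ | Structure of $\mu$ | Bound on $\delta_\mu$ |
|---|---|---|---|
| Nondecreasing sequences | number of constant pieces of $\hat\mu$ | $k$ constant pieces | $k\log(en/k)$, see [5] |
| Convex sequences | number of affine pieces of $\hat\mu$, plus one | $k$ affine pieces | $10k\log(en/k)$, see [4, 5] |
| Matrices with nondecreasing rows and columns | number of connected level sets of $\hat\mu$ | constant on $k$ rectangles | $Ck\log^8(en)$, see [9] |

In the first two cases, a logarithmic factor disappears from the radii of [4]. In the second case we also obtain a deviation bound, where [4] controls only the expectation.

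The corollary applies in the same way to the multivariate monotone cones of [15]. It also applies to the polyhedron that defines constrained trend filtering, whose tangent cones are bounded in [14].

## 5. Adaptive confidence sets in multivariate isotonic regression

From now on, vectors are functions on the lattice $\mathcal X=\{0,\dots,m-1\}^d$, where $m\ge2$ and $n=m^d$. The constants $C,c>0$ depend only on $d$.

The Least Squares estimator is not always the right center. For the monotone cone with $d\ge3$, its risk at a constant function is at least $c\sigma^2n^{-2/d}$, see [15]. Following Robins and van der Vaart [21], we estimate $\mu$ from one copy of the data and estimate the error from another. The first step is penalized model selection, as in [8]. The shape restriction enters in the second step, where it confines half of the squared error to a subspace of small dimension.

**Proposition 5.1.** *Let $(A_j)$ and $(V_j)$ be finite families of linear subspaces of $\mathbb R^n$ such that*
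$$
|\theta-\nu|^2\le2\,|\Pi_{V_j}(\theta-\nu)|^2\qquad\text{for all }j,\ \theta\in K,\ \nu\in A_j .\tag{5.1}
$$
*Let $\omega_j\ge0$ satisfy $\sum_je^{-\omega_j}\le1$, and set $c_j=1+\dim A_j+\omega_j+\sqrt{\dim V_j}$. There is an honest confidence set $\tilde C$ such that, for all $j$ and all $\mu\in K\cap A_j$,*
$$
\mathbb E_\mu\operatorname{diam}(\tilde C)^2\le C\sigma^2\log(e/\alpha)\,c_j/n .
$$
*There is also an estimator whose risk on each $A_j$ is at most $72\sigma^2(1+\dim A_j+\omega_j)/n$.*

*Proof.* Let $\sigma=1$. We use [7, Lemma 8.1]: if $U$ is chi-square with $N$ degrees of freedom and mean $N+\tau$, then each of the events
$$
U>N+\tau+2\sqrt{(N+2\tau)t}+2t,\qquad U<N+\tau-2\sqrt{(N+2\tau)t}\tag{5.2}
$$
has probability at most $e^{-t}$.

With an independent $g\sim\mathcal N(0,I_n)$, the vectors $y'=y+g$ and $y''=y-g$ are independent with law $\mathcal N(\mu,2I_n)$. Let $\hat\jmath$ minimize $|y'-\Pi_{A_j}y'|^2+24c_j$, and let $\hat\nu=\Pi_{A_{\hat\jmath}}y'$. If $\mu\in A_j$ and $\varepsilon=y'-\mu$, then
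$$
|\hat\nu-\mu|^2+24c_{\hat\jmath}\le24c_j+2\varepsilon^T(\hat\nu-\mu)\le24c_j+\tfrac12|\hat\nu-\mu|^2+2|\Pi_{A_{\hat\jmath}+\mathbb R\mu}\,\varepsilon|^2 .
$$
By (5.2) and a union bound, the last term is at most $12c_{\hat\jmath}+12t$ with probability at least $1-e^{-t}$. Integrating over $t$,
$$
\mathbb E\left[|\hat\nu-\mu|^2+24c_{\hat\jmath}\right]\le72c_j .\tag{5.3}
$$
This argument remains valid if $\sqrt{\dim V_j}$ is omitted from $c_j$. Averaging the resulting estimator over $g$ proves the last claim.

Now let $\mu\in K$ be arbitrary. Put $V=V_{\hat\jmath}$, $N=\dim V$ and $t=\log(3/\alpha)$. Given $y'$, the statistic $U=|\Pi_V(y''-\hat\nu)|^2/2$ is chi-square with $N$ degrees of freedom and mean $N+\tau$, where $\tau=|\Pi_V(\mu-\hat\nu)|^2/2$. By (5.1), (5.2) and $2\sqrt{2\tau t}\le\tau/2+4t$, with probability at least $1-\alpha/3$,
$$
|\mu-\hat\nu|^2\le4\tau\le\rho:=8\left(U-N+2\sqrt{Nt}+4t\right)_+ .
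$$
Moreover, $\mathbb E[\,|U-N|\mid y']\le\tau+\sqrt{2N+4\tau}$. With (5.3), this gives $\mathbb E\rho\le Ctc_j$ whenever $\mu\in A_j$.

To remove the randomization, let $B=\{\theta:|\theta-\hat\nu|^2\le\rho\}$ and $\tilde C=\{\theta:\mathbb P(\theta\in B\mid y)\ge2/3\}$. By Markov's inequality, $\tilde C$ is honest. Any two points of $\tilde C$ both lie in $B$ with conditional probability at least $1/3$. Hence $\operatorname{diam}(\tilde C)^2\le12\,\mathbb E[\rho\mid y]/n$. ∎

Let $K$ be the cone of functions on $\mathcal X$ that are nondecreasing in each coordinate. For $k\le n$, let $E_k$ consist of the elements of $K$ that are constant on the cells of a partition of $\mathcal X$ into at most $k$ rectangles.

**Theorem 5.2.** *There is an honest confidence set such that, for all $k\le n$ and $\mu\in E_k$,*
$$
\mathbb E_\mu\operatorname{diam}(\tilde C)^2\le\frac{C\sigma^2\log(e/\alpha)}{n}\left(k\log(en)+\sqrt k\,\log^{d/2}(en)\right).
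$$
*Since $R^*(E_k)\ge2^{-d}\sigma^2k/n$, this set is adaptive in every dimension.*

This agrees with the behavior of the bands of [11] on regions where the function is constant.

*Proof.* There are at most $n^{2k}$ partitions into $k$ rectangles. To each of them we attach the weight $k(1+2\log n)$ and the space $A_j$ of functions constant on its rectangles. For $\theta\in K$ and $\nu\in A_j$, the difference $\theta-\nu$ is monotone on each rectangle.

Consider first an interval $\{1,\dots,l\}$, and let $\eta=1/(4d)$. Using geometrically growing intervals from both ends, partition it into at most $C\log(el)$ intervals $I$ such that $|I|\le\eta\min(i,l-i)$ whenever $i,i+1\in I$. Let $P$ average over these intervals. If $h\ge0$ is nondecreasing, then
$$
|h-Ph|^2\le\sum_I|I|\left(h_{\max I}^2-h_{\min I}^2\right)\le\eta\sum_{i<l}(l-i)(h_{i+1}^2-h_i^2)\le\eta|h|^2 .
$$
The same bound holds for nonincreasing $h\ge0$. Splitting into positive and negative parts gives $|h-Ph|^2\le2\eta|h|^2$ for every monotone $h$.

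On a rectangle, the averaging operators $P_1,\dots,P_d$ in the $d$ directions are commuting orthogonal projections. For monotone $h$, therefore,
$$
|h-P_1\cdots P_dh|^2\le\sum_i|h-P_ih|^2\le|h|^2/2 .
$$
Thus (5.1) holds with $\dim V_j\le Ck\log^d(en)$, and Proposition 5.1 applies.

For the minimax risk, divide $\mathcal X$ into a grid of $\lfloor k^{1/d}\rfloor^d$ rectangles. Give them widely separated increasing levels and use (2.1). ∎

## 6. Convex regression: adaptation stops in dimension five

Let $K$ now be the cone of restrictions to $\mathcal X$ of convex functions on $\mathbb R^d$. For $k\le n$, let $E_k$ be the set of restrictions of maxima of $k$ affine functions. Put $q=\lceil d/2\rceil$.

**Theorem 6.1.**

*(i) For all $k\le n$, we have $\sigma^2k/n\le R^*(E_k)\le C\sigma^2k\log(en)/n$.*

*(ii) There is an honest confidence set such that, for all $k\le n$ and $\mu\in E_k$,*
$$
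\mathbb E_\mu\operatorname{diam}(\tilde C)^2\le\frac{C\sigma^2\log(e/\alpha)}{n}\left(k\log(en)+k^{q/2}\log^{d/2}(en)\right).
$$

*(iii) Let $\alpha\le1/4$, $n\ge C$ and $1\le k\le n^{1/(3d)}$. There is $\mu\in E_k$ such that every honest confidence set $\tilde C$, randomized or not, satisfies*
$$
\mathbb P_\mu\left(\operatorname{diam}(\tilde C)^2\ge\frac{c\,\sigma^2k^{q/2}\log^{d/2}(en)}{n}\right)\ge\frac14 .
$$

Call $(S_1,\dots,S_k)$ a *power partition* if it is a partition of $\mathcal X$, possibly with empty cells, of the form
$$
S_j=\{x\in\mathcal X:\ell_j(x)>\ell_i(x)\text{ for all }i\ne j\}
$$
for affine functions $\ell_1,\dots,\ell_k$. Breaking ties by small changes of the intercepts shows that every $\mu\in E_k$ is affine on the cells of such a partition.

*Proof of (i) and (ii).* A power partition with $k\le n$ cells is determined by a region in an arrangement of fewer than $n^3$ hyperplanes in $\mathbb R^{(d+1)k}$. There are therefore at most $n^{3(d+1)k}$ of them. To each one we attach the weight $k(1+3(d+1)\log n)$ and the space $A_j$ of functions that are affine on its cells. This space has dimension at most $(d+1)k$.

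By Lemma A.1, the partition can be refined into at most $Ck^q$ sets, each of which is the trace on $\mathcal X$ of a relatively open simplex. For $\theta\in K$ and $\nu\in A_j$, the difference $\theta-\nu$ agrees with a convex function on each of these sets. Lemma A.2 then gives (5.1) with $\dim V_j\le Ck^q\log^d(en)$. Proposition 5.1 proves (ii) and the upper bound in (i).

For the lower bound in (i), take a power partition with $k$ nonempty cells. One is obtained from the tangent planes of $|x|^2$ at $k$ lattice points, after breaking ties. The functions $\max_j(t\ell_j+\beta_j)$, with $t$ large and $\beta\in\mathbb R^k$, contain arbitrarily large $k$-dimensional balls, and (2.1) applies. ∎

Part (iii) is proved in Appendix B.

**Corollary 6.2.** *Fix $\alpha\le1/4$. Honest confidence sets that are adaptive with respect to $(E_k)$ exist if and only if $d\le4$. If $d\ge3$, $n\ge C$ and $k\le n^{1/(3d)}$, then*
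$$
\inf_{\tilde C\ \mathrm{honest}}\ \sup_{\mu\in E_k}\mathbb E_\mu\operatorname{diam}(\tilde C)^2\ \asymp\ \frac{\sigma^2\,k^{\lceil d/2\rceil/2}\,(\log n)^{d/2}}{n},
$$
*with constants depending only on $d$ and $\alpha$. A single set attains this order for all such $k$.*

*Proof.* For $d\le4$ we have $q\le2$, so the bound in (ii) is at most $C\log(e/\alpha)\log^2(en)R^*(E_k)$. For $d\ge5$ we have $q\ge3$, so at $k=\lfloor n^{1/(3d)}\rfloor$ the bound in (iii) exceeds $R^*(E_k)$ by a power of $n$. For $d\ge3$, the second term in (ii) dominates the first and matches (iii). ∎

## 7. Concluding remarks

Under any convex constraint, the dimension of the Least Squares fit calibrates its error at the cost of one degree of freedom. This dimension is in turn controlled by the tangent cone at the true mean. Neither statement requires any knowledge of the particular shape. Adaptation at the minimax rate is a stronger demand, and it fails for convex functions of five or more variables.

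Several questions remain. Theorem 4.1 assumes Gaussian noise with known variance, and we do not know whether the analogous ball based on Fisher quantiles is honest when the variance is estimated. The sets of Sections 5 and 6 use an exhaustive search over partitions, and we make no claim about their computational cost. Finally, Corollary 6.2 does not determine the optimal diameter for $k>n^{1/(3d)}$, and for $d\le2$ our bounds agree only up to logarithmic factors.

## Appendix A. Technical lemmas

**Lemma A.1.** *A power partition with $k$ cells can be refined into at most $Ck^q$ sets, each of which is the trace on $\mathcal X$ of a relatively open simplex.*

*Proof.* Small perturbations of the $\ell_j$ do not change the partition. For $t_0$ large, we may therefore assume that
$$
Q=\{(x,t)\in[-1,m]^d\times\mathbb R:\ \max_j\ell_j(x)\le t\le t_0\}
$$
is a simple polytope. It has dimension $d+1$ and at most $k+2d+1$ facets. By the upper bound theorem [19], it has at most $Ck^{\lfloor(d+1)/2\rfloor}=Ck^q$ vertices.

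Each vertex of a simple polytope belongs to at most $C$ chains of faces. The barycentric subdivision of $\partial Q$ thus has at most $Ck^q$ simplices. Those contained in the graph of $\max_j\ell_j$ project onto a triangulation of $[-1,m]^d$. On each projected simplex, one of the $\ell_j$ is maximal throughout. The relative interiors of these simplices give the refinement. ∎

**Lemma A.2.** *Let $S$ be the trace on $\mathcal X$ of a relatively open simplex. There is a partition of $S$ into at most $C\log^d(en)$ cells with the following property. If $P$ denotes averaging over the cells, then for every convex function $h$,*
$$
\sum_{x\in S}(h-Ph)^2(x)\le\frac12\sum_{x\in S}h(x)^2 .
$$

The constant does not depend on the simplex, however thin it is. The reflection of lattice points used below is borrowed from Hayes and Larman [16].

*Proof.* The simplex is an intersection of at most $2d+1$ open or closed half-spaces. For each such half-space $H$, there is an affine function $s$ with $s\ge1$ on $\mathcal X\cap H$ and $s\le-1$ on $\mathcal X\setminus H$. The coefficient vectors of these functions form a polyhedron, which has a vertex because $\mathcal X$ affinely spans $\mathbb R^d$. By Cramer's rule, such a vertex gives $|s|\le(en)^C$ on $\mathcal X$.

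Adding the functions $x_i+1$ and $m-x_i$, we obtain affine functions $s_1,\dots,s_f$, with $f\le4d+1$, such that
$$
S=\{x\in\mathbb Z^d:\ s_i(x)>0\text{ for all }i\},\qquad 1\le s_i\le(en)^C\text{ on }S .
$$
For $x,z\in S$, let $\rho(x,z)=\max_i|\log s_i(x)-\log s_i(z)|$. If $R\ge1$ is an integer and $w=x+R(x-z)$, then
$$
R\rho(x,z)\le\tfrac14\quad\Longrightarrow\quad w\in S\ \text{ and }\ \rho(w,x)\le4R\rho(x,z).\tag{A.1}
$$
Indeed, $w\in\mathbb Z^d$, and $s_i(w)/s_i(x)=1+R(1-s_i(z)/s_i(x))$ is within $2R\rho(x,z)\le1/2$ of one.

Partition $S$ into *blocks* according to the values of $\lfloor20\log s_i\rfloor$, $i\le f$. Partition it further into *cells* according to the values of $\lfloor20R\log s_i\rfloor$, where the integer $R$ is chosen below. The cells are determined by an arrangement of at most $CR\log(en)$ hyperplanes in $\mathbb R^d$. Their number is therefore at most $C(R\log(en))^d$.

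For a block $B$, let $B'$ be the set of points of $S$ within $\rho$-distance $1/4$ of every point of $B$. Let $B''$ be the set of points of $S$ within distance $5/4$ of some point of $B$. Each point lies in at most $51^f$ of the sets $B''$.

If $w\in B'$ and $z\in B$, then $2w-z$ and $2z-w$ belong to $B''$ by (A.1). Convexity gives
$$
2h(z)-h(2z-w)\le h(w)\le\tfrac12\left(h(z)+h(2w-z)\right),
$$
so that $h(w)^2\le6\left(h(z)^2+h(2w-z)^2+h(2z-w)^2\right)$. The three arguments are injective functions of $z$. Summing over $z\in B$,
$$
|B|\max_{B'}h^2\le18\sum_{B''}h^2 .\tag{A.2}
$$

Now let $x,z$ lie in the same cell of $B$. By (A.1), the point $w=x+R(x-z)$ is within distance $1/5$ of $x$, so $w\in B'$. Since $x=(w+Rz)/(R+1)$,
$$
h(x)-h(z)\le\frac{h(w)-h(z)}{R+1}\le\frac2R\max_{B'}|h| .
$$
This bounds the oscillation of $h$ on each cell. Using (A.2) and summing over the blocks,
$$
\sum_S(h-Ph)^2\le\frac{72\cdot51^f}{R^2}\sum_Sh^2 .
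$$
It suffices to take $R=12\cdot8^f$. ∎

## Appendix B. Proof of the lower bound

*Proof of Theorem 6.1(iii).* Let $\sigma=1$ and $\mathbb N=\{0,1,\dots\}$. We construct a power partition with many corners, place bumps at all scales in each corner, and activate a sparse random subset of the bumps. This follows the usual mixture method for confidence balls [3]. Related priors appear in testing over the orthant and the monotone cone [23].

*Step 1: corners.* A *corner of size $\Lambda$* of a cell $S$ is an affine bijection $u$ of $\mathbb Z^d$ such that $u(S)\subset\mathbb N^d$ and $S$ contains the set
$$
\{x\in\mathbb Z^d:\ u(x)\in\mathbb N^d,\ \textstyle\sum_iu_i(x)<\Lambda\}.
$$
Corners are called disjoint if these sets are disjoint. We claim that some power partition with at most $k$ cells has $N_0\ge ck^q$ disjoint corners of size $\Lambda\ge\lfloor m^{1/3}/4\rfloor$.

If $k\le d$, take the single cell $\mathcal X$, with $u(x)=x$ and $\Lambda=m$. Otherwise let $s=\lfloor k/(d+1)\rfloor$ and $\Lambda=\lfloor m/(4s^2)\rfloor$. The lower bound on $\Lambda$ follows from $s\le k\le m^{1/3}$. Consider the planar region
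$$
\mathcal P=\{(t,t'):\ t'\ge p_i(t)\text{ for }0\le i\le s\},\qquad p_i(t)=it-\Lambda i(i+1).
$$
For $1\le i\le s$, the map
$$
(t,t')\mapsto(u,u')=(t'-p_{i-1}(t),\ t'-p_i(t))
$$
is an affine bijection of $\mathbb Z^2$, and both of its components are nonnegative on $\mathcal P$.

Suppose that $u,u'\ge0$ and $u+u'<\Lambda$. Then $|t-2\Lambda i|=|u-u'|<\Lambda$. On this range, $\max_lp_l(t)$ is attained at $l=i-1$ or $l=i$, so $(t,t')\in\mathcal P$. Moreover, $0\le t,t'<(2s^2+s+1)\Lambda\le m$. The ranges of $t$ are disjoint for distinct $i$. Thus $\mathcal P\cap\{0,\dots,m-1\}^2$ has $s$ disjoint corners of size $\Lambda$.

If $d=2r$, take the cell $\mathcal X\cap\mathcal P^r$, with affine function $\ell_0=0$. Products of planar corners give $s^r=s^q$ disjoint corners.

If $d=2r+1$, take the affine functions
$$
\ell_j(x)=j\left(x_d+\tfrac12\right)-\tfrac12\Lambda j(j+1),\qquad 0\le j<s .
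$$
They cut $\mathcal X\cap(\mathcal P^r\times\mathbb R)$ into $s$ cells, at $x_d=\Lambda,2\Lambda,\dots,(s-1)\Lambda$. Using $x_d-j\Lambda$ as the last coordinate of $u$ in the $j$-th cell, we obtain $s^{r+1}=s^q$ disjoint corners.

In both cases, add the affine functions $t_1\left(p_i(x_{2l-1})-x_{2l}-\tfrac12\right)$ for $0\le i\le s$ and $1\le l\le r$, with $t_1$ large. They are negative on the cells just described, and their maximum exceeds $\max_j\ell_j$ at all other lattice points. After breaking ties among them, we have a power partition with at most $r(s+1)+s\le k$ cells. This proves the claim.

*Step 2: bumps.* Let $J_0=\lfloor\log_2\Lambda\rfloor$. For each corner $u$, belonging to a cell $S$, and each $a\in\{1,2,4,\dots,2^{J_0}\}^d$, define
$$
\phi_a=\mathbf 1_S\left(1-\sum_iu_i/a_i\right)_+ .
$$
This function is supported in the corner and agrees with a convex function on every cell. It is at least $1/2$ when $0\le u_i\le a_i/(2d)$ for all $i$. Hence, for two bumps in the same corner,
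$$
|\phi_a|^2\ge\frac14\prod_i\frac{a_i}{2d},\qquad 0\le\phi_a^T\phi_{a'}\le\prod_i\min(a_i,a_i').
$$
Normalize all bumps to unit norm and list them as $e_1,\dots,e_N$. Their number is
$$
N=N_0(J_0+1)^d\ge ck^q\log^d(en).
$$
Their Gram matrix $G$ has nonnegative entries, which vanish for bumps in different corners. Since $\sum_{j\in\mathbb Z}2^{-|j|/2}<6$, its row sums are at most $\Gamma=4(12d)^d$.

*Step 3: the mixture.* Let $\eta^2=1/(400\Gamma)$ and $p=N^{-1/2}$. Set $h=\eta\sum_i\epsilon_ie_i$, where the $\epsilon_i$ are independent Bernoulli variables with parameter $p$.

On each cell $S_j$ of the partition, $h$ agrees with a convex function $h_j$. Let $\ell_j$ now range over all the affine functions that define the partition, and put $\mu=t\max_j\ell_j\in E_k$. The maximizer is unique at every lattice point, and $h$ takes finitely many values. For $t$ large enough, therefore,
$$
\mu+h=\max_j(t\ell_j+h_j)\quad\text{on }\mathcal X
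$$
for every value of $h$. In particular, $\mu+h\in K$.

Let $\bar{\mathbb P}$ be the mixture of the laws $\mathbb P_{\mu+h}$, and let $\epsilon'$ be an independent copy of $\epsilon$. Using $e^t-1\le2t$ on $[0,1]$, first for $\epsilon$ and then for $\epsilon'$,
$$
\mathbb E_\mu\left[\left(\frac{d\bar{\mathbb P}}{d\mathbb P_\mu}\right)^2\right]
=\mathbb E\exp(\eta^2\epsilon^TG\epsilon')
\le\mathbb E\exp\left(2p\eta^2\Gamma\sum_i\epsilon_i'\right)
\le\exp(4Np^2\eta^2\Gamma)=e^{1/100}.
$$
The total variation distance between $\bar{\mathbb P}$ and $\mathbb P_\mu$ is thus less than $0.06$. Also, $|h|^2\ge\eta^2\sum_i\epsilon_i$. By Chebyshev's inequality, $|h|^2\ge\eta^2\sqrt N/2$ with probability at least $1-4/\sqrt N$.

Let $\tilde C$ be honest. Consider the event that $\tilde C$ contains one of the finitely many points $\mu+h$ with $|h|^2\ge\eta^2\sqrt N/2$. Under $\bar{\mathbb P}$, this event has probability at least $1-\alpha-4/\sqrt N$. Transferring this bound to $\mathbb P_\mu$, and using honesty at $\mu$,
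$$
\mathbb P_\mu\left(\operatorname{diam}(\tilde C)^2\ge\frac{\eta^2\sqrt N}{2n}\right)\ge1-2\alpha-0.06-\frac4{\sqrt N}\ge\frac14
$$
for $n$ large enough. ∎
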